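\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\dv}{\mathrm{div}\,}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Exit Times, Sweeping and the Space-Time $\eps$-Entropy of Intermittent Navier--Stokes Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the information per unit time, $h_q(\eps)$, needed to specify a whole turbulent velocity field with accuracy $\eps$ in the $L^q$ norm. Consider a stationary ergodic solution of the three-dimensional Navier--Stokes equations whose absolute third-order structure function is at most linear in the separation. We prove that $h_q(\eps)\le C\eps^{-11}$ for all $q<11/3$. The constant is independent of the viscosity, there is no logarithmic factor, and self-similarity is not assumed. For $q\ge11/3$ the exponent is at most $4p/\zeta(p)-1$, where $\zeta$ denotes the structure function exponents and $p$ solves $(q-1)\zeta(p)=4(q-p)$. For uniform accuracy this gives $p-1$, with $\zeta(p)=4$. For every concave nondecreasing $\zeta$ with $\zeta(0)=0$ and $\zeta(3)=1$, the formula is attained by an ergodic ensemble of weak solutions of the Euler equations. The upper bounds come from an exit-time coding in tubes that move with a coarse-grained flow.
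\end{abstract}

\maketitle

\section{Introduction}

Whether a continuous system is measured, simulated or stored, it is known only with a finite accuracy $\eps$. The information per unit time required by such a description is the $\eps$-entropy of Shannon and Kolmogorov \cite{Shannon,Kolmogorov}. Its growth as $\eps$ decreases tells how many degrees of freedom are active at each level of resolution and how fast they are renewed. This makes it a natural quantity for systems with many scales, and for turbulence in particular \cite{GW,BCFV}.

Abel, Biferale, Cencini, Falcioni, Vergni and Vulpiani \cite{AbelPRL,Abel} proposed to code a signal by the times at which it leaves a cell of size $\eps$. For turbulence they reached two conclusions. For the record of one probe, the multifractal formalism predicts an entropy $\sim\eps^{-3}$ whatever the intermittency, because only the third-order exponent $\zeta(3)=1$ enters. For the entire field they found $h^{st}(\eps)\sim\eps^{-11}$, in agreement with Gaspard and Wang \cite{GW}. Independent probes would give $\eps^{-12}$, and Ref.~\cite{Abel} traces the difference to the sweeping of small eddies by large ones. This second result is a scaling argument for a synthetic field, and it neglects intermittency.

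The later studies known to us, e.g.\ \cite{BCFV,Schmitt,GRG}, do not remove these two restrictions. The classical rigorous estimates of the Kolmogorov--Sinai entropy of Navier--Stokes flows \cite{Ruelle,Lieb} diverge as the viscosity vanishes. Isett \cite{IsettTime} proved that an Euler flow which is uniformly H\"older in space is equally H\"older in time. With the entropy of H\"older classes \cite{KT}, this gives $\eps^{-12}$ for H\"older exponent $1/3$, under a hypothesis that excludes anomalous scaling.

In this paper we work with the equations of motion and allow intermittency. We prove the bound $\eps^{-11}$ from the third-order structure function alone, uniformly in the viscosity, when the error is measured in $L^q$ with $q<11/3$ (Eq.~(\ref{eleven})). For $q\ge11/3$ we determine the largest entropy exponent compatible with given $\zeta(p)$ (Eqs.~(\ref{beta}) and (\ref{equal})). It equals $11$ at $q=11/3$ for every $\zeta$, which is the space-time counterpart of the $\eps^{-3}$ law. For $q>11/3$ it exceeds $11$ as soon as the scaling is anomalous.

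The difficulty is that moments give no pointwise control of the strain, so there is no time over which all the eddies of a given size keep their shape. We use exit times to find that time eddy by eddy. Several ingredients have a history. The gain in following the coarse-grained flow is the idea behind quasi-Lagrangian variables \cite{BL}, and was made rigorous for H\"older Euler flows in \cite{IsettTime}. Cylinders carried by a mollified flow are used in regularity theory \cite{Vasseur,Yang}. Entropy estimates by adaptive subdivision and successive refinement go back to Birman and Solomyak \cite{BS}.

Section~\ref{sec:2} contains the definitions and a heuristic count. Section~\ref{sec:3} describes the coding, and Section~\ref{sec:4} applies it to the Navier--Stokes equations. In Section~\ref{sec:5} we derive the intermittency corrections and show that they are optimal. Section~\ref{sec:6} concludes. The Appendices contain the estimates on sweeping and the construction of the Euler flows.

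\section{The $\eps$-entropy of a velocity field}
\label{sec:2}

We consider solutions, in the sense of distributions, of
\be
\partial_tu+\dv(u\otimes u)+\nabla P=\nu\Delta u+g,\qquad \dv u=0,
\label{NS}
\ee
on the unit periodic box $\mathbb T^d$, $d\ge2$. The spatial mean of $u$ is zero, and any $\nu\ge0$ is allowed. The distance between two histories of duration $T$ is
\be
\dist_q(u,u')=\Big(\frac1T\int_0^T\!\!\int_{\mathbb T^d}|u-u'|^q\,dx\,dt\Big)^{1/q},\qquad 1\le q\le\infty,
\ee
with the essential supremum for $q=\infty$.

An \emph{ensemble} is a random pair $(u,g)$ that solves (\ref{NS}) and is stationary and ergodic in time. Its entropy is defined by counting typical histories. Fix $0<\mu<1$, and let $\mathcal N_q(\eps,T)$ be the least number of sets of $\dist_q$-diameter at most $\eps$ whose union has probability at least $\mu$. We put
\be
h_q(\eps)=\limsup_{T\to\infty}\frac{\ln\mathcal N_q(\eps,T)}{T},\qquad
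\beta(q)=\limsup_{\eps\to0}\frac{\ln h_q(\eps)}{\ln(1/\eps)} .
\ee
None of our bounds will depend on $\mu$. With $\delta_ru=u(x+r,t)-u(x,t)$, the structure functions and their exponents are
\be
S_p(r)=\langle|\delta_ru|^p\rangle,\qquad
\zeta(p)=\liminf_{r\to0}\frac{\ln S_p(r)}{\ln|r|},
\ee
where $\langle\cdot\rangle$ is the expectation of the spatial mean.

Structure functions can bound the entropy only from above. Indeed a steady shear flow $(f(x_2),0,0)$ solves the Euler equations however rough $f$ is, and its entropy is zero.

A heuristic count shows what to expect in $d=3$. An eddy of size $\ell$ and amplitude $A$ lives for a time $\ell/A$. Space-filling eddies with $A=\eps=\ell^{1/3}$ are thus produced at the rate $\eps\ell^{-4}=\eps^{-11}$. An isolated eddy can be much stronger. It contributes $A^2\ell^4$ to the space-time integral of $|\delta_\ell u|^3$, so that $S_3\lesssim\ell$ allows $A\sim\ell^{-3/2}$. If we ignore this eddy, we add $A^{q-1}\ell^4$ to the integral of the $q$-th power of the error, which is small only for $q<11/3$. The proofs below do not use this picture.

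\section{How to code an advected field with exit times}
\label{sec:3}

From now on $2<p<\infty$, $m=p/2$, $T\ge1$ and $\ell_n=2^{-n}$. We work on the slightly longer window $\Omega=\mathbb T^d\times[-1,T)$, with $\|f\|_p^p=T^{-1}\int_\Omega|f|^p$. The letters $C,c$ denote positive constants that may change from line to line. At the scale $\ell_n$ we write $f^*(x,t)=\sup_{|y|\le\ell_n}|f(x+y,t)|$.

The basic task is to halve the uncertainty on a field $f$ that is approximately carried by a known divergence-free flow $b$. Both are assumed to be trigonometric polynomials in $x$, with coefficients absolutely continuous on $[-1,T]$. Given an amplitude $A$ and a time $\tau\le1$, we measure the local activity by
\be
G=\frac{|f|}{A}+\frac{\tau}{A}\,|(\partial_t+b\cdot\nabla)f|+\tau\,(\nabla b)^* ,
\label{G}
\ee
and we set $\Psi(G)=\min(G^p,G^{p/2})$. The result of this section is the following.

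\emph{Fix $b$, $n\ge0$, $A>0$, $0<\tau\le1$, $\Lambda\ge1$ and $\phi>0$. The vector fields $f$ such that}
\be
|f|\le A,\qquad |\nabla f|\le\Lambda A/\ell_n,\qquad \frac1T\int_\Omega\Psi(G)\le\phi
\label{hypcode}
\ee
\emph{can be divided into $\mathcal M$ classes of diameter at most $A/2$ in the supremum norm, with}
\be
\ln\mathcal M\le C\,V\phi\,\ln(2+1/\phi),\qquad V=\frac{T}{\ell_n^d\,\tau},\qquad C=C(d,p,\Lambda).
\label{code}
\ee
One may think of $V$ as the number of space-time cells, and of $\phi$ as the active fraction.

For the proof we measure lengths in units of $\ell_n$, times in units of $\tau$, and $f$ in units of $A$. Then $|f|\le1$, $|\nabla f|\le\Lambda$ and $\int\Psi(G)\le V\phi$. Put $\rho=1/(112\Lambda)$. Divide space into cubes of side $1/\lceil\sqrt d/\rho\rceil$, so that their diameter is at most $\rho$. Divide time into equal intervals of length between $1/2$ and $1$. These form generation $0$, and $k$ bisections give generation $k$. Cubes and intervals are half-open.

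A \emph{tube} over the interval $I$ is the region swept during $I$ by the trajectories of $b$ that start from one cube at the beginning of $I$. The tubes of generation $k$ partition $\Omega$, and there are at most $M_k=C2^kV$ of them. They do not depend on $f$. We say that $f$ \emph{exits} in a tube if two of its values there differ by more than $1/8$. The code of $f$ records
\begin{enumerate}
\item[(a)] the tubes of generation $0$ in which $\sup|f|>1/8$;
\item[(b)] for $k\ge1$, the tubes of generation $k$ that meet a tube of generation $k-1$ in which $f$ exits.
\end{enumerate}
With each recorded tube we store one value taken by $f$ in it, rounded within $1/8$. This needs an alphabet of $L=L(d)$ letters.

Let us count the recorded tubes. Call a trajectory $X$ \emph{quiet} on $I$ if $\int_IG(X(t),t)\,dt\le\rho$. Suppose that $X$ is quiet, and that another trajectory $Y$ is within a distance $a\le3\rho$ of it at some instant of $I$. While their distance is below $1$, its logarithmic rate of change is at most $G(X(t),t)$ in modulus. By Gronwall's inequality,
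\be
|Y(t)-X(t)|\le2a,\qquad |f(Y(t),t)-f(X(t'),t')|\le2a\Lambda+\rho\le\tfrac1{16}
\label{quiet}
\ee
for all $t,t'\in I$.

Take a tube recorded under (b), and let $I$ be the parent of its interval. We claim that none of its trajectories, prolonged to $I$, is quiet on $I$. Suppose that $X$ is. Our tube shares a point with a tube $\Gamma$ over $I$ in which $f$ exits. Let $Y$ be the trajectory through that point. At some instant $X$ and $Y$ lie in one cube, so they stay within $2\rho$ on $I$. Hence every trajectory of $\Gamma$ starts within $3\rho$ of $X$. By (\ref{quiet}), $f$ does not exit in $\Gamma$, a contradiction.

A tube recorded under (a) contains no trajectory that is quiet on its own interval. Indeed such a trajectory has $|f|\le2\rho$ at some instant, and then (\ref{quiet}) gives $|f|\le1/8$ in the whole tube.

Along a trajectory that is not quiet on $I$, the integral of $G$ over the instants at which $G>\rho/2$ is at least $\rho/2$. At these instants $\Psi(G)\ge(\rho/2)^mG^m$. H\"older's inequality then gives
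\[
\int_I\Psi(G(X(t),t))\,dt\ge c\,|I|^{1-m}.
\]
Now integrate over the trajectories of the recorded tubes of generation $k$. The flow preserves volume, the prolongations of different tubes over one interval are disjoint, and each interval has two children. Therefore the number of these tubes is at most
\be
J_k=C\,V\phi\,2^{-k(m-1)}.
\ee
Since $m>1$, only finitely many tubes are recorded altogether.

The code determines $f$ within $1/4$ at every point. If the point belongs to no recorded tube, then $|f|\le1/8$ there, by (a). Otherwise take the recorded tube of highest generation that contains it. In this tube $f$ does not exit, since otherwise (b) would record the tube of the next generation through the point. So the stored value is correct within $1/8+1/8$. Two fields with the same code thus differ by at most $1/2$.

It remains to count the codes. The number of ways to choose at most $J$ tubes out of $M$, and to give each a letter, is at most $z^{-J}(1+zL)^M$ for any $0<z\le1$. The choice $z=J/(J+LM)$ bounds it by $[e(1+LM/J)]^J$, for any real $J>0$. Hence
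\[
\ln\mathcal M\le\sum_{k\ge0}J_k\big[1+\ln(1+LM_k/J_k)\big]
\le CV\phi\sum_{k\ge0}2^{-k(m-1)}\big[k+\ln(2+1/\phi)\big],
\]
which proves (\ref{code}).

Note that an exit is located in time only as precisely as the local dynamics requires. This is why (\ref{code}) contains no logarithm of a time resolution, unlike the upper bound of Ref.~\cite{Abel}.

\section{Application to the Navier--Stokes equations}
\label{sec:4}

In this section $0<s\le1/2$ and $1\le q\le\infty$ satisfy
\be
(d+1)\Big(1-\frac pq\Big)<sp\,\Big(1-\frac1q\Big).
\label{cond}
\ee
This always holds for $q\le p$. Constants depend only on $d,p,s,q$.

\subsection{Histories of finite duration}

We first prove a deterministic statement: a bounded number of bits per eddy and per turnover time is enough.

\emph{Let $0<\ell\le1$ and $\eps\ge\ell$. Let $\mathcal S$ be the set of all $u\in L^p(\Omega)$ that solve (\ref{NS}), for some $\nu\ge0$ and some $g$, with}
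\be
\|\delta_ru\|_p\le\eps\,(|r|/\ell)^s\quad\hbox{for }|r|\le\ell,\qquad \|g\|_{p/2}\le\eps^2/\ell .
\label{hyp}
\ee
\emph{Then $\mathcal S$ can be divided into $\mathcal N$ sets of $\dist_q$-diameter at most $C\eps$, with}
\be
\ln\mathcal N\le C\,T\,\eps\,\ell^{-d-1}.
\label{det}
\ee

Let $v_n$ be the field $u$ filtered at the scale $\ell_n$, and write $u=\sum_{n\ge0}u_n$ with $u_n=v_n-v_{n-1}$ (the filter is specified in Appendix A). Fix a smooth cutoff $0\le\chi(t)\le1$ that vanishes near $t=-1$ and equals $1$ for $t\ge0$. Put
\[
z_n=\ell_n/\ell,\qquad \omega_n=\eps\max(z_n^s,z_n).
\]
In Appendix A we show that every $u\in\mathcal S$ obeys
\begin{gather}
\|u-v_n\|_p+\|u_n\|_p+\ell_n\|\nabla u_n\|_p+\ell_n\|(\nabla v_n)^*\|_p\le C\omega_n,\label{E1}\\
\|(\partial_t+v_n\cdot\nabla)(\chi u_n)\|_{p/2}\le C\omega_n^2/\ell_n,\label{E2}\\
\sup_\Omega|\chi u_n|^{p-1}\le CT\omega_n^p\,\ell_n^{-d-1}.\label{E3}
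\end{gather}
Estimate (\ref{E2}) expresses the sweeping. Along the filtered flow, the shell $u_n$ changes only over its turnover time $\ell_n/\omega_n$.

Since $\dist_q$ increases with $q$, we may assume $q\ge p$. Choose $\gamma\ne0$ such that, with $\gamma_+=\max(\gamma,0)$,
\be
p(s+\gamma)-\gamma_+>d+1,\qquad \gamma\,(1-p/q)<sp/q .
\label{gamma}
\ee
For finite $q$, condition (\ref{cond}) reads $(d+1-sp)(q-p)<sp(p-1)$, and a positive $\gamma$ exists. For $q=\infty$ it reads $sp>d+1$, and a small negative $\gamma$ will do. We give the shells different tolerances through the weights
\[
\alpha_n=\alpha_n^+=z_n^{-1/2}\quad(z_n\ge1),\qquad
\alpha_n=z_n^{-\gamma},\quad\alpha_n^+=z_n^{-\gamma_+}\quad(z_n<1).
\]
They satisfy $\alpha_n\le\alpha_n^+$ and $\sum_{j\le n}\alpha_j\le C\alpha_n^+$. Define
\[
[u]=\sup_{n\ge0}\ \alpha_n^{-1}\sup_\Omega|\chi u_n| .
\]
By (\ref{E3}) and the first inequality in (\ref{gamma}), $[u]$ is bounded on $\mathcal S$. The size of this bound will not matter.

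It is enough to divide $\mathcal S$ into sets of diameter at most $\eps$ for $[\,\cdot\,]$. Indeed, let $[u-u']\le\eps$. Interpolating between the supremum norm and (\ref{E1}) in the shells with $z_n<1$, we find
\[
\dist_q(u,u')\le\eps\sum_{z_n\ge1}z_n^{-1/2}+C\eps\sum_{z_n<1}z_n^{sp/q-\gamma(1-p/q)}\le C\eps ,
\]
by the second inequality in (\ref{gamma}).

We reach this diameter by successive halvings. Consider a subset of $\mathcal S$ of diameter at most $\lambda\eps$, $\lambda\ge1$, and fix one of its elements, $u^0$. This known solution supplies the tubes. For each $n$ we apply Section~\ref{sec:3} with
\[
f=\chi(u_n-u_n^0),\qquad b=v_n^0,\qquad A=\lambda\eps\alpha_n,\qquad
\tau=\frac{\ell_n}{B\max(1,y^2)},
\]
where $B=\lambda\eps\alpha_n^+\ge A$ and $y=\omega_n/A$. We have $\tau\le\ell_n/\omega_n\le\ell/\eps\le1$ and $|f|\le A$. Bernstein's inequality gives $|\nabla f|\le\Lambda A/\ell_n$ with $\Lambda=\Lambda(d)$. Moreover $|\chi(v_n-v_n^0)|\le CB$, and
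\begin{align}
(\partial_t+b\cdot\nabla)f={}&(\partial_t+v_n\cdot\nabla)(\chi u_n)-(\partial_t+v_n^0\cdot\nabla)(\chi u_n^0)\nonumber\\
&-\chi(v_n-v_n^0)\cdot\nabla u_n .
\label{diff}
\end{align}
Write $G\le G_1+G_2$, where $G_2$ is the contribution to (\ref{G}) of the first line of (\ref{diff}), and $G_1$ is the rest. From (\ref{E1}) and (\ref{E2}),
\[
\|G_1\|_p\le C\min(1,y)+C\frac{\tau By}{\ell_n}\le C\min(1,y),\qquad
\|G_2\|_{p/2}\le C\frac{\tau Ay^2}{\ell_n}\le C\min(1,y)^2 .
\]
Since $\Psi(G_1+G_2)\le2^p(G_1^p+G_2^{p/2})$, condition (\ref{hypcode}) holds with $\phi=C\min(1,y)^p$. Lowering the exponent $p$ absorbs the logarithm in (\ref{code}). Thus, for any fixed $p'\in[2,p)$, the number $\mathcal M_n$ of classes needed in the shell $n$ obeys
\be
\ln\mathcal M_n\le C_{p'}\,T\,\ell_n^{-d-1}B\,y^{p'} .
\ee
For $z_n\ge1$ we take $p'=2$. For $z_n<1$ we take $p'$ so close to $p$ that $\vartheta=p'(s+\gamma)-\gamma_+-d-1$ is positive. Then
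\be
\sum_n\ln\mathcal M_n\le C\,T\eps\ell^{-d-1}\Big(\lambda^{-1}\sum_{z_n\ge1}z_n^{3/2-d}+\lambda^{1-p'}\sum_{z_n<1}z_n^{\vartheta}\Big)
\le\frac C\lambda\,T\eps\ell^{-d-1}.
\label{halve}
\ee
In particular $\mathcal M_n=1$ for all but finitely many $n$. The common refinement of these partitions divides our subset into at most $\prod_n\mathcal M_n$ parts of diameter at most $\lambda\eps/2$.

Start from $\mathcal S$ itself, with $\lambda$ a sufficiently large power of $2$, and repeat the operation down to $\lambda=2$. The bounds (\ref{halve}) form a geometric series, whose sum gives (\ref{det}).

\subsection{Stationary ensembles}

\emph{Suppose that an ensemble satisfies $S_p(r)\le U^p|r|^{sp}$ for all $r$, and $\langle|g|^{p/2}\rangle\le U^p$. Then, under condition (\ref{cond}),}
\be
h_q(\eps)\le C\,U\,(U/\eps)^{(d+1)/s-1},\qquad 0<\eps\le U,
\label{main}
\ee
\emph{with $C$ independent of the viscosity.}

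By rescaling time and velocity we may take $U=1$. Choose $0<s'<s$ for which (\ref{cond}) still holds. For $\ell\le1$ consider the observable
\[
Z(t)=\ell^{-sp}\sum_{j\ge0}\sum_{i=1}^d2^{js'p}\int|\delta_{2^{-j}\ell\,\mathbf e_i}u|^p\,dx+\int|g|^{p/2}dx ,
\]
where the $\mathbf e_i$ are the coordinate vectors. Its expectation is bounded independently of $\ell$. By the ergodic theorem, $T^{-1}\int_{-1}^TZ\,dt\le C$ with probability tending to one.

On this event $\|\delta_{2^{-j}\ell\mathbf e_i}u\|_p\le C\ell^s2^{-js'}$ for all $i,j$. Expanding the coordinates of $r/\ell$ in base two, we get $\|\delta_ru\|_p\le C_1\ell^s(|r|/\ell)^{s'}$ for $|r|\le\ell$, with some $C_1\ge1$. Because $s\le1/2$, we may also assume $\|g\|_{p/2}\le C_1^2\le(C_1\ell^s)^2/\ell$. So (\ref{hyp}) holds with exponent $s'$ and amplitude $C_1\ell^s$.

By (\ref{det}), the typical histories are covered by at most $\exp(CT\ell^{s-d-1})$ sets of diameter at most $C_2\ell^s$, with $C_2\ge1$. (Closing these sets in $L^1$ makes them measurable and does not increase their diameter.) The choice $C_2\ell^s=\eps$ gives (\ref{main}).

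\section{$\eps$-entropy and intermittency in turbulence}
\label{sec:5}

We now take $d=3$. For $p=3$ and $s=1/3$, condition (\ref{cond}) is exactly $q<11/3$. Therefore
\be
S_3(r)\le U^3|r|,\quad\langle|g|^{3/2}\rangle\le U^3
\quad\Longrightarrow\quad
h_q(\eps)\le C_q\,U^{12}\eps^{-11}
\label{eleven}
\ee
for $q<11/3$ and $\eps\le U$. Nothing is required of the higher moments. The hypothesis concerns the absolute third moment, as in Ref.~\cite{Abel}. It is the usual reading of the $4/5$ law \cite{Frisch}, but it is not a consequence of that law, which involves the signed longitudinal moment.

\subsection{The multifractal bound}

Consider an ensemble with bounded force. We assume the standard properties of the scaling exponents \cite{Frisch}:
\be
\zeta\hbox{ is concave and nondecreasing on }[0,\infty),\qquad\zeta(0)=0,\qquad\zeta(3)=1.
\label{adm}
\ee
When $q=\infty$ we also assume that $\zeta$ exceeds $4$ somewhere. For $q\ge11/3$ the equation
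\be
\zeta(p_q)\,(1-1/q)=4\,(1-p_q/q)
\label{pq}
\ee
then has a unique root $p_q\ge3$. For $p>p_q$, every $s$ slightly below $\zeta(p)/p$ satisfies (\ref{cond}), and $S_p(r)\le U^p|r|^{sp}$ for some $U$. We apply (\ref{main}) and let $s\uparrow\zeta(p)/p$, then $p\downarrow p_q$. The result is
\be
\beta(q)\le\beta_*(q)\equiv\frac{4p_q}{\zeta(p_q)}-1,\qquad \frac{11}3\le q\le\infty .
\label{beta}
\ee

At $q=11/3$ one has $p_q=3$, so $\beta_*=11$ for every $\zeta$. If $\zeta(p)<p/3$ for $p>3$, then $\beta_*(q)>11$ for all $q>11/3$. For instance, $\zeta(p)=\min(p/3,1)$ gives $\beta_*(q)=3q$. For uniform accuracy,
\be
\beta_*(\infty)=p_\infty-1,\qquad \zeta(p_\infty)=4 .
\ee
The She--Leveque formula $\zeta(p)=p/9+2-2(2/3)^{p/3}$ \cite{SL}, extrapolated to such a high order, gives $\beta_*(\infty)\simeq18.3$.

Below $11/3$ intermittency acts in the opposite direction. If $\zeta(p)>p/3$ for $0<p<3$, we can use (\ref{main}) with some $p<3$, and obtain $\beta(q)<11$. For the mean square error, letting $p\downarrow2$ gives $\beta(2)\le8/\zeta(2)-1$, about $10.5$ in the same model.

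\subsection{Euler flows that attain the bound}

\emph{For every function $\zeta$ satisfying (\ref{adm}) there is an ensemble of bounded weak solutions of the unforced Euler equations whose exponents are $\zeta(p)$ for all $p\ge3$, and for which}
\be
\lim_{\eps\to0}\frac{\ln h_q(\eps)}{\ln(1/\eps)}=\beta_*(q)
\label{equal}
\ee
\emph{for every $q$ covered by (\ref{beta}).}

The ensemble is made of bursts. In Appendix B we construct, for all $n\ge n_0$, a time $\tau_n=\ell_n^{1+o(1)}$ and a finite family $\mathcal B_n$ of at least $\exp(\ell_n^{-3}/8)$ continuous Euler flows. They have zero mean and vanish outside $0<t<\tau_n$. For every $0<\alpha<1/3$ and all $w\ne w'$ in $\mathcal B_n$ they satisfy
\begin{gather}
|w|\le C,\qquad|\delta_rw|\le C_\alpha(|r|/\ell_n)^\alpha,\label{B1}\\
\iint|w-w'|\,dx\,dt\ge c\tau_n,\qquad\iint|\delta_{\ell_n\mathbf e_1/2}\,w|\,dx\,dt\ge c\tau_n,\label{B2}
\end{gather}
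with constants independent of $n$.

Choose supporting lines $\xi p+\kappa$ of $\zeta$ at a countable dense set of points of $(3,\infty)$. By (\ref{adm}), $0\le\xi\le1/3$ and $\kappa\ge0$, and on $[3,\infty)$ the infimum of these lines is $\zeta$. In multifractal language $\kappa$ plays the role of $3-D(\xi)$. Assign one line to each level $n\ge n_0$, in such a way that each line is used along an infinite arithmetic progression. With the line of level $n$, put $a_n=\ell_n^\xi$ and $\theta_n=\ell_n^\kappa$.

In every unit time interval reserve disjoint subintervals of length $n^{-2}$, one for each level. In the $n$-th, place $K_n=\lfloor a_n/(n^2\tau_n)\rfloor$ slots of duration $\tau_n/a_n$. For $n_0$ large, these slots fill at least half of the subinterval. Independently in each slot, with probability $\theta_n$, insert a time translate of the Euler flow $a_nw(x,a_nt)$, with the label $w$ drawn uniformly from $\mathcal B_n$. At all other times the fluid is at rest. Finally shift the time origin by an amount uniform in $[0,1]$.

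The bursts have disjoint time supports and are uniformly bounded, so their sum is a weak solution. The process is a suspension of independent, identically distributed blocks, hence stationary and ergodic.

Let us compute its exponents for $p\ge3$. If $0<\alpha<\zeta(p)/p$, then (\ref{B1}) gives
\[
S_p(r)\le C\sum_nn^{-2}\theta_na_n^p\,(|r|/\ell_n)^{\alpha p}\le C|r|^{\alpha p},
\]
because $\theta_na_n^p\le\ell_n^{\zeta(p)}$. On the other hand, (\ref{B2}) and Jensen's inequality give $S_p(\ell_n\mathbf e_1/2)\ge cn^{-2}\ell_n^{\xi p+\kappa}$. So the exponent is $\zeta(p)$.

To bound the entropy from below, fix $n$. Let $J$ be the number of bursts of level $n$ whose slots lie in $[0,T]$. With probability tending to one, $J\ge T\theta_nK_n/2$. On this event, condition on everything except the $J$ labels. By (\ref{B2}), two histories whose labels differ in at least $J/2$ places are at a distance larger than
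\[
\eps_n=c\,a_n(\theta_n/n^2)^{1/q}=\ell_n^{\,\xi+\kappa/q+o(1)} .
\]
A set of diameter at most $\eps_n$ therefore has conditional probability at most $2^J|\mathcal B_n|^{-J/2}\le\exp(-J\ell_n^{-3}/32)$. It follows that
\[
h_q(\eps_n)\ge\theta_nK_n\ell_n^{-3}/64=\ell_n^{\,\kappa+\xi-4+o(1)} .
\]
Each line is used along a geometric sequence of scales, and $h_q$ is monotone. Hence, for each line with $\xi+\kappa/q>0$,
\be
\liminf_{\eps\to0}\frac{\ln h_q(\eps)}{\ln(1/\eps)}\ge\frac{4-\kappa-\xi}{\xi+\kappa/q}.
\label{lower}
\ee

By density, (\ref{lower}) also holds for the right tangent to $\zeta$ at $p_q$. Write $\bar\zeta=\zeta(p_q)=\xi p_q+\kappa$. For finite $q$, Eq.~(\ref{pq}) gives
\[
4-\kappa-\xi=(4-\bar\zeta)\Big[1+\frac{\xi(q-1)}4\Big],\qquad
\xi+\frac\kappa q=\frac{\bar\zeta}q\Big[1+\frac{\xi(q-1)}4\Big].
\]
The ratio is $q(4-\bar\zeta)/\bar\zeta=4p_q/\bar\zeta-1$. For $q=\infty$ we have $\bar\zeta=4$ and $\xi>0$, and the ratio is $p_\infty-1$. Together with (\ref{beta}), this proves (\ref{equal}).

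For $\zeta(p)=p/3$, Eq.~(\ref{lower}) gives the exponent $11$ for all $q\ge1$. So $11/3$ is the only index at which the largest possible entropy exponent is the same for every $\zeta$.

We can now compare with the earlier estimates. Reading such exponents from an implicit equation for $\zeta(p)$ is familiar in multifractal phenomenology, for the number of degrees of freedom \cite{PV} and for exit times \cite{Abel,Schmitt}. Equation~(\ref{beta}) does not assume that phenomenology. The exponent $11$ of Refs.~\cite{GW,Abel}, and the entropy dimension $(11-3)/3=8/3$ deduced from it in \cite{Abel}, hold as upper bounds for intermittent flows when $q\le11/3$. For $q>11/3$, and in particular when the accuracy is required at every point, Eq.~(\ref{equal}) shows that they can fail.

\section{Conclusion}
\label{sec:6}

We have bounded the space-time $\eps$-entropy of Navier--Stokes flows in terms of one structure function, uniformly in the viscosity. The method records exits along the tubes of a solution that is already known at a lower accuracy, so that no information is spent on the sweeping.

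The third-order moment gives $h_q(\eps)\le C\eps^{-11}$ for $q<11/3$. From $q=11/3$ on, the best exponent that can be deduced from the $\zeta(p)$ is $4p_q/\zeta(p_q)-1$.

The optimality concerns exponents, within the class of all weak solutions. The flows that attain the bound are inviscid, are intermittent in time, and produce as well as dissipate energy. We have not shown that laboratory turbulence attains it. The optimal exponent of intermittent flows for $q<11/3$ also remains open.

\section*{Appendix A}

Here we prove (\ref{E1})--(\ref{E3}). Take a smooth radial function $\varphi$ equal to $1$ for $|k|\le1$ and to $0$ for $|k|\ge2$. The field $v_n$ is obtained by multiplying the Fourier coefficient of $u$ at $k\in\mathbb Z^d$ by $\varphi(\ell_nk)$. Then $v_{-1}=0$, and $u_n=\Pi_nu$ contains only wave numbers $2^{n-1}\le|k|\le2^{n+1}$. By (\ref{NS}), the Fourier coefficients have time derivatives in $L^m$, so they are absolutely continuous.

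From (\ref{hyp}) and the triangle inequality,
\be
\|\delta_ru\|_p\le2\,(1+|r|/\ell_n)\,\omega_n\qquad\hbox{for all }r .
\label{incr}
\ee
Each of $v_n-u$, $u_n$, $\ell_n\nabla u_n$ and $\ell_n\nabla v_n$ has the form $\int H_n(r)\,\delta_{-r}u\,dr$, where $H_n(r)=\ell_n^{-d}H(r/\ell_n)$ and $H$ is a Schwartz function on $\mathbb R^d$. For $\ell_n\nabla v_n$ the kernel has zero integral, so the value at $x+y$ is $\int H_n(r+y)\,\delta_{-r}u(x)\,dr$. The supremum over $|y|\le\ell_n$ can thus be put on the kernel. Minkowski's inequality and (\ref{incr}) give (\ref{E1}).

For the nonlinear term we use a commutator identity of the type introduced in \cite{CET} and developed in \cite{IsettTime}. Let $\mathbb P$ be the projection on divergence-free fields. The operator $\Pi_n\mathbb P\,\dv$ is the convolution with $\ell_n^{-1}H_n$ for another Schwartz kernel $H$. For a constant vector $a$,
\[
\Pi_n\mathbb P\,\dv(u\otimes u)=a\cdot\nabla u_n+\Pi_n\mathbb P\,\dv[(u-a)\otimes(u-a)] .
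\]
Evaluate this at $(x,t)$ with $a=u(x,t)$. We obtain $(\partial_t+v_n\cdot\nabla-\nu\Delta)(\chi u_n)=F$, where
\[
F=\chi\Big[(v_n-u)\cdot\nabla u_n-\frac1{\ell_n}\int H_n(r):\delta_{-r}u\otimes\delta_{-r}u\,dr+\Pi_n\mathbb Pg\Big]+\chi'u_n .
\]
Hence $\|F\|_m\le C(\omega_n^2/\ell_n+\eps^2/\ell+\omega_n)\le C\omega_n^2/\ell_n$. The last step uses $s\le1/2$ and $\eps\ge\ell$.

To treat the viscous term, let $f$ be a component of $\chi u_n$. At each time,
\be
-\int|f|^{m-2}f\,\Delta f\,dx\ge c\,\ell_n^{-2}\int|f|^m\,dx .
\label{poinc}
\ee
This inequality is known \cite{Planchon,Danchin}, and we recall the short proof. The left side is at least $(m-1)I$, with $I=\int_{f\ne0}|f|^{m-2}|\nabla f|^2$. (For $m<2$, replace $|f|^{m-2}$ by $(f^2+\eta)^{(m-2)/2}$, integrate by parts and let $\eta\downarrow0$.) Put $E=\int|f|^m$. For $m\le2$, the inequalities of Bernstein and H\"older give
\[
E\le C\ell_n^m\int|\nabla f|^m\le C\ell_n^m\,I^{m/2}E^{1-m/2}.
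\]
For $m>2$, write $f=\dv Y$ with $Y=\nabla\Delta^{-1}f$, so that $\int|Y|^m\le C\ell_n^mE$. Then
\[
E=-(m-1)\int|f|^{m-2}\,Y\cdot\nabla f\le C\ell_n\,I^{1/2}E^{1/2}.
\]
In both cases $E\le C\ell_n^2I$, which is (\ref{poinc}).

Multiply the equation for $f$ by $|f|^{m-2}f$ and integrate over $\Omega$. The advection term vanishes, and $f=0$ at $t=-1$. Thus $c\nu\ell_n^{-2}\|f\|_m^m\le\|F\|_m\|f\|_m^{m-1}$, and
\[
\nu\|\Delta f\|_m\le C\nu\ell_n^{-2}\|f\|_m\le C\|F\|_m
\]
for every $\nu\ge0$. This proves (\ref{E2}).

Finally, differentiate $\int|\chi u_n|^{p-1}dx$ in time. Incompressibility and H\"older's inequality give
\[
\sup_t\int|\chi u_n|^{p-1}dx\le(p-1)\,T\,\|u_n\|_p^{p-2}\,\|(\partial_t+v_n\cdot\nabla)(\chi u_n)\|_{p/2}\le CT\omega_n^p/\ell_n .
\]
Bernstein's inequality from $L^{p-1}$ to $L^\infty$ turns this into (\ref{E3}).

\section*{Appendix B}

The construction of the families $\mathcal B_n$ uses two published results. The first, due to Gavrilov \cite{Gavrilov}, is the existence of a nonzero, smooth, compactly supported steady Euler flow $\Phi$ in $\mathbb R^3$.

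The second is the Main Lemma of Isett \cite{IsettEnd}. It concerns solutions on $\mathbb T^3\times\mathbb R$ of
\be
\partial_tw+\dv(w\otimes w)+\nabla P=\dv R,\qquad\dv w=0,
\label{ER}
\ee
with $R$ symmetric. Such a solution has \emph{levels} $(\Xi,e_v,e_R)$, where $\Xi\ge3$ and $e_v\ge e_R>0$, if its spatial derivatives up to order three are continuous and
\[
|\nabla^jw|\le\Xi^je_v^{1/2}\quad(1\le j\le3),\qquad|\nabla^jR|\le\Xi^je_R\quad(0\le j\le3).
\]
The lemma gives an absolute constant $\hat C\ge1$ with the following property. Suppose that a solution has these levels, and that $w$ and $R$ are supported in an open time interval $I$. Put $\mathcal L=\ln[\Xi(e_v/e_R)^{1/2}]$, and let $N\ge(e_v/e_R)^{1/2}$. Then there is a solution with levels
\[
\big(\hat CN\Xi,\ \ \mathcal Le_R,\ \ \mathcal L^{5/2}(e_ve_R)^{1/2}/N\big).
\]
Its velocity differs from $w$ by at most $\hat C(\mathcal Le_R)^{1/2}$. Its velocity and stress are supported in the $\Xi^{-1}e_v^{-1/2}$-neighbourhood of $I$.

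We first build many well separated solutions of (\ref{ER}). Rescale and translate $\Phi$ so that it is supported within $1/5$ of the centre of the unit cube. Its pressure is constant outside that ball, and we take the constant to be zero. Write $\ell=\ell_n$. For any choice of signs $\sigma_i$, one for each cube of side $\ell$, the field
\[
W_\sigma(x)=\sum_i\sigma_i\,\Phi(x/\ell-i)
\]
is a steady Euler flow on $\mathbb T^3$. By Hoeffding's inequality, at most a fraction $\exp(-\ell^{-3}/8)$ of the sign patterns differ from a given one in fewer than a quarter of the places. A greedy choice thus gives at least $\exp(\ell^{-3}/8)$ patterns with
\be
\int|W_\sigma-W_{\sigma'}|\,dx\ge\tfrac12\int|\Phi|,\qquad
\int|\delta_{\ell\mathbf e_1/2}W_\sigma|\,dx=2\int|\Phi| .
\label{sep}
\ee
The second relation holds because $W_\sigma$ and its translate have disjoint supports.

Let $\Xi_0=C_0/\ell$, with $C_0\ge1$ such that $|\nabla^jW_\sigma|\le\Xi_0^j$ for $1\le j\le3$. For $k\ge0$ define
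\[
y_k=(\ln\Xi_0)^{1/2}+k,\qquad\Xi_k=e^{y_k^2},\qquad E_0=1,\qquad E_{k+1}=y_k^6\,e^{-4y_k/3}E_k ,
\]
and put $\tau_n=\ell e^{2y_0}=\ell^{1+o(1)}$. Take a nonzero smooth function $0\le\psi\le1$ supported in $(1/3,2/3)$. Then
\[
w_0=\psi(t/\tau_n)W_\sigma,\qquad
R_0=\tau_n^{-1}\psi'(t/\tau_n)\big[\nabla\Delta^{-1}W_\sigma+(\nabla\Delta^{-1}W_\sigma)^{\mathsf T}\big]
\]
solve (\ref{ER}).

Since $\Phi_i=\sum_j\partial_j(x_i\Phi_j)$, we have $W_\sigma=\ell\,\dv M$ with $|\nabla^jM|\le C\ell^{-j}$ for $j\le4$. The shell $n'$ of $\nabla^{j+1}\Delta^{-1}\dv M$ is bounded by $C\ell^{-j}\min(1,\ell_{n'}/\ell)$. Summing over $n'$, we find $|\nabla^jR_0|\le Cy_0^2e^{-2y_0}\ell^{-j}$ for $j\le3$. For $n$ large, the pair $(w_0,R_0)$ therefore has the levels
\be
\big(\Xi_k,\ E_k,\ E_{k+1}/y_{k+1}^2\big)
\label{levels}
\ee
with $k=0$.

Suppose that $(w_k,R_k)$ has the levels (\ref{levels}), and apply the lemma with $N=e^{2y_k+1}/\hat C$. For $n$ large, uniformly in $k$, the ratio $(e_v/e_R)^{1/2}=y_{k+1}y_k^{-3}e^{2y_k/3}$ lies between $1$ and $N$. The new frequency is $\Xi_{k+1}$, and $\mathcal L\le y_{k+1}^2$. The second new level is then at most $E_{k+1}$. The third is at most
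\[
\hat Cy_{k+1}^4(E_kE_{k+1})^{1/2}e^{-2y_k-1}=\hat Ce^{1/3}y_k^{-3}y_{k+1}^{-2}E_{k+2}\le E_{k+2}/y_{k+2}^2 .
\]
So (\ref{levels}) holds for all $k$, and
\be
|w_{k+1}-w_k|\le CE_{k+1}^{1/2},\qquad|\nabla(w_{k+1}-w_k)|\le C\,\Xi_{k+1}E_{k+1}^{1/2}.
\label{corr}
\ee

Since $R_k\to0$, the $w_k$ converge uniformly to a weak Euler flow $w$. The time support grows in total by at most $\sum_k\Xi_k^{-1}E_k^{-1/2}\le2\ell<\tau_n/3$. Hence $w$ vanishes outside $(0,\tau_n)$, and its mean, being conserved, is zero. Moreover $|w-w_0|\le CE_1^{1/2}$, which tends to zero as $n\to\infty$. So $w$ is bounded, and (\ref{sep}) implies (\ref{B2}).

It remains to check the H\"older bound. Let $0<\alpha<\alpha'<1/3$. From one $k$ to the next, $E_k^{1/2}\Xi_k^{\alpha'}$ is multiplied by $y_k^3\exp[\alpha'-(2/3-2\alpha')y_k]$. This factor is bounded, and it is below $1$ once $y_k$ exceeds a value that depends only on $\alpha'$. Therefore $E_k^{1/2}\le C_{\alpha'}(\ell\,\Xi_k)^{-\alpha'}$, uniformly in $n$. By (\ref{corr}),
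\[
|\delta_r(w_{k+1}-w_k)|\le CE_{k+1}^{1/2}(\Xi_{k+1}|r|)^\alpha
\le C_{\alpha'}(\ell\,\Xi_{k+1})^{\alpha-\alpha'}(|r|/\ell)^\alpha .
\]
Summing over $k$ and adding the increment of $w_0$ gives (\ref{B1}). The flows obtained in this way, one for each chosen sign pattern, form $\mathcal B_n$.

\end{document}
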